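\documentclass[a4paper,oneside,11pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{de}{Definition}[section]
\newtheorem{theo}[de]{Theorem}
\newtheorem{prop}[de]{Proposition}
\newtheorem{lemma}[de]{Lemma}
\newtheorem{cor}[de]{Corollary}
\newtheorem*{theoone}{Theorem 1}
\newtheorem*{theotwo}{Theorem 2}
\newtheorem*{corintro}{Corollary}
\theoremstyle{remark}
\newtheorem{rk}[de]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calu}{\mathcal{U}}
\newcommand{\calv}{\mathcal{V}}
\newcommand{\calw}{\mathcal{W}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\grp}[1]{\langle #1\rangle}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\dist}{dist}
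\DeclareMathOperator{\pr}{pr}

\title{The closure of outer space is an absolute retract\\ exactly in ranks two and three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Culler--Morgan compactification $\overline{CV_N}$ of outer space is not locally simply connected when $N\ge 4$, and that $\overline{CV_3}$ is an absolute retract. Bestvina and Horbez had shown that $\overline{CV_N}$ is not locally $4$-connected for $N\ge 4$. The degree $1$ and the rank $4$ in our first result are both optimal, and the two results answer the two questions they raised.
\end{abstract}

\section*{Introduction}

Culler--Vogtmann's outer space $CV_N$ \cite{CV86} plays for $\mathrm{Out}(F_N)$ the role that Teichm\"uller space plays for a mapping class group. Thurston's compactification of Teichm\"uller space is a closed ball, but its counterpart $\overline{CV_N}$, constructed by Culler and Morgan \cite{CM87}, has a more complicated local topology. In this paper we determine, for all $N$ and $k$, whether $\overline{CV_N}$ is locally $k$-connected, and whether it is an absolute retract.

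Here is the terminology. A space $X$ is \emph{locally contractible} ($LC$) at a point $x$ if every neighborhood $\calu$ of $x$ contains a neighborhood $\calv$ of $x$ that contracts within $\calu$. It is \emph{locally $k$-connected} ($LC^k$) at $x$ if $\calv$ can be chosen so that all spheres of dimension at most $k$ in $\calv$ contract within $\calu$. For $k=1$ one says \emph{locally simply connected}. A compact metrizable space is an \emph{absolute retract} (AR) if it is a retract of every compact metrizable space containing it. In finite dimension, this amounts to being contractible and locally contractible \cite[Theorem V.7.1]{Hu}.

\medskip

The points of $\overline{CV_N}$ are the homothety classes of nontrivial, minimal, very small actions of $F_N$ on $\R$-trees \cite{CL95,BF94,Hor17}. Culler and Vogtmann described $\overline{CV_2}$ explicitly \cite{CV91}, and this space is known to be an AR. In \cite{BH}, Bestvina and Horbez proved that $\overline{CV_N}$ is not $LC^4$ when $N\ge 4$. They also showed that $\overline{CV_N}$ is a finite-to-one quotient of an AR, their \emph{Pacman compactification} $\widehat{CV_N}$. They asked whether $\overline{CV_N}$ is always $LC^3$, and whether $\overline{CV_3}$ is locally contractible. To our knowledge both questions have remained open. The first has a negative answer, already in degree $1$.

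\begin{theoone}
For all $N\ge 4$, the space $\overline{CV_N}$ is not locally simply connected. More precisely, there are a simplicial tree $T_\infty\in\overline{CV_N}$ and a neighborhood $\calu$ of $T_\infty$ such that, for every neighborhood $\calv\subseteq\calu$ of $T_\infty$, the image of $H_1(\calv;\Z)$ in $H_1(\calu;\Z)$ has infinite rank.
\end{theoone}

The degree cannot be lowered, because $\overline{CV_N}$ is a continuous image of the Peano continuum $\widehat{CV_N}$, and is therefore locally path-connected.

Two ideas in the proof come from \cite{BH}. The first is that if an element $c$ fixes an arc in a tree, then the set $X(c)$ of trees where $c$ is elliptic locally separates $\overline{CV_N}$ near that tree. The second is that $X(c)$ can have bad local topology when $c$ is a boundary curve of a nonorientable surface, since a tree dual to a one-sided curve is not very small. Bestvina and Horbez found small essential $3$-spheres in $X(c)$ in this way. We show that for a different element $c$, the set $X(c)$ is not even locally connected. There are two reasons for this.
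\begin{itemize}
\item A Klein bottle has a foliation by circles with exactly two one-sided leaves. After making two holes in the surface, the dual tree is very small only if the holes sit on these two leaves. This forces two twist parameters into a discrete set, and we show that they cannot move far under perturbation either. Iterating a product of two Dehn twists then produces infinitely many local components.
\item If one adjoins a root of high order to one of the two boundary curves, then this curve is elliptic whenever the other one is. So the Klein bottle with two holes is detected by a single element $c$.
\end{itemize}

The rank in Theorem 1 cannot be lowered either, as Bestvina and Horbez expected.

\begin{theotwo}
The space $\overline{CV_3}$ is an absolute retract.
\end{theotwo}

\begin{corintro}
For $N\ge 2$ and $k\ge 1$, the following are equivalent: $\overline{CV_N}$ is an absolute retract; $\overline{CV_N}$ is locally $k$-connected; $N\le 3$.
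\end{corintro}

To prove Theorem 2, we deform a neighborhood of a given tree into a set of trees that split over a fixed free splitting. This is the strategy used in \cite{BH} for $\widehat{CV_N}$. Our deformation is a variant of Skora's \cite{Sko89,GL07a}, built by gluing copies of a tree as in \cite{GaL95}. It has an explicit formula, and it applies to nonminimal trees. It reduces the problem to spaces of very small trees with marked points, for free groups of rank at most $2$. Without the orientations carried by the points of $\widehat{CV_N}$, these spaces do not split as products: they branch along the sets $X(c)$. The main step is to show that in rank $2$ they are locally contractible nonetheless.

\medskip

\noindent\textit{Question:} For $N\ge 4$, at which trees is $\overline{CV_N}$ locally contractible?

\setcounter{tocdepth}{1}
\tableofcontents

\section{The space $\overline{CV_N}$ is not locally simply connected when $N\ge 4$.}

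\subsection{Review: Very small trees and the two compactifications}\label{sec-review}

\paragraph*{Very small trees.}
Let $F$ be a finitely generated free group. An \emph{$F$-tree} is an $\R$-tree $T$ with an isometric action of $F$, not necessarily minimal. We write $\|g\|_T$ for the translation length of $g\in F$, and $\Char_T(g)$ for its axis or its fixed set. For all $p\in T$, we have
\begin{equation}\label{eq-length}
d(p,gp)=\|g\|_T+2d(p,\Char_T(g)),\qquad \|g\|_T=\max\{0,\,d(p,g^2p)-d(p,gp)\}.
\end{equation}
The tree $T$ is \emph{very small} if pointwise stabilizers of nondegenerate arcs are cyclic (possibly trivial), and for all $g\neq 1$ and $k\neq 0$, the set $\Fix(g)$ contains no tripod and is equal to $\Fix(g^k)$. In particular, no element acts as a reflection on a nondegenerate arc.

Let $N\ge 2$. A very small $F_N$-tree $T$ has a unique minimal invariant subtree $T^{\min}$, which is either a point or irreducible. A minimal irreducible tree is determined by its length function, up to a unique equivariant isometry \cite[Theorem 3.7]{CM87}. We denote by $\overline{cv_N}\subseteq\R^{F_N}$ the space of length functions of minimal very small $F_N$-trees, including the trivial tree $0$. It is closed in $\R^{F_N}$, and its projectivization is $\overline{CV_N}$ \cite{CL95,BF94,Hor17}. The space $\overline{CV_N}$ is compact, metrizable and finite-dimensional \cite{CM87,BF94,GaL95}. The sum of the lengths of the words with at most two letters is positive on nontrivial trees \cite[I.6.5]{Ser}, so $\overline{cv_N}\setminus\{0\}$ is homeomorphic to $\overline{CV_N}\times(0,\infty)$.

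\paragraph*{Continuous choices of points.}
Consider a family of $F$-trees indexed by a topological space, and points $p_i$ chosen in each of them. We say that these points \emph{vary continuously} if all the functions $d(p_i,gp_j)$ are continuous. For $y\in[p,q]$ and any point $r$, we have
$$d(y,r)=\max\{d(p,r)-d(p,y),\ d(q,r)-d(q,y)\}.$$
So continuity is preserved when we add to the collection a point of $[p_i,gp_j]$ whose distance from $p_i$ is a continuous function. This applies to midpoints and, by \eqref{eq-length}, to the projection of $p_i$ to $\Char(g)$.

There is a basepoint $o(T)\in T$ which varies continuously with $T\in\overline{cv_N}$ and is unchanged by rescaling: see \cite[p.~166]{GL07b} or \cite[Corollary 1.7(i)]{BH}. We fix such a choice.

\paragraph*{The Pacman compactification.}
Let $c,g\in F_N\setminus\{1\}$. The condition that $g$ be hyperbolic and that $\Char(c)\cap\Char(g)$ be nondegenerate is open in $\overline{CV_N}$ \cite[Section 1.1]{BH}. On an open set $\calu$ where it holds, the \emph{oriented translation length} of $c$ is the continuous function
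$$\theta(T)=\pm\|c\|_T/\|g\|_T,$$
with the positive sign when $c$ and $g$ translate in the same direction on the overlap. We will use the following facts about $\widehat{CV_N}$. The second assertion restates the definition of its topology.

\begin{theo}[{Bestvina--Horbez \cite[Theorem 2 and Section 2]{BH}}]\label{pacman}
There are a compact absolute retract $\widehat{CV_N}$ and a continuous surjection $\pi:\widehat{CV_N}\to\overline{CV_N}$ with the following property. For $c,g,\calu$ as above, the set $\pi^{-1}(\calu)$ is the disjoint union of two open sets $\calu^+$ and $\calu^-$, such that $\pm\theta\circ\pi\ge 0$ on $\calu^\pm$, and every point of $\theta^{-1}(0)$ has a preimage in each of them.
\end{theo}

\paragraph*{Overlaps of axes.}
The next two lemmas are standard.

\begin{lemma}\label{short-overlap}
Let $g,h$ be hyperbolic elements with the same translation length $\ell$ in a very small $F$-tree. If their axes share a segment of length greater than $2\ell$, then $g$ and $h$ commute.
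\end{lemma}

\begin{proof}
Identify the segment with $[0,L]$. Up to taking inverses, both elements translate in the positive direction. Then $k=g^{-1}h$ and $gkg^{-1}$ both fix $[\ell,L-\ell]$, so they lie in a common cyclic group. Maximal cyclic subgroups of $F$ are malnormal, so $g$ commutes with $k$.
\end{proof}

\begin{lemma}\label{long-overlap}
Assume that $gp=hp$ for some point $p$ of an $F$-tree, and let $m$ be the midpoint of $[p,gp]$. Then $m\in\Char(g)\cap\Char(h)$. If $g$ and $h$ are hyperbolic, their axes share a segment of length $\min\{\|g\|,\|h\|\}$ centered at $m$, on which their orientations agree.
\end{lemma}

\begin{proof}
The subsegment of $[p,gp]$ of length $\|g\|$ centered at $m$ lies in $\Char(g)$, and if $g$ is hyperbolic, it translates along it from $p$ towards $gp$. The same holds for $h$.
\end{proof}

\subsection{The tree $T_\infty$ and a sequence converging to it}

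Let $N\ge 4$, and let $a,t,z,w_1,\dots,w_{N-3}$ be a basis of $F_N$. We set
$$\delta=z^{25},\qquad b=\delta^{-1}a,\qquad a'=ta^{-1}t^{-1},\qquad c=b^{-1}a'.$$
The group $G=\grp{a,t,\delta}$ is free of rank $3$, and $aca^{-1}=\delta\cdot ta^{-1}t^{-1}a^{-1}$. So $G$ is the fundamental group of a Klein bottle with two holes $\Sigma$, whose boundary curves represent $c$ and $\delta$. Let $A=\grp{a,t,z}$ and $B=\grp{c,w_1,\dots,w_{N-3}}$, so that $F_N=A\ast_{\grp{c}}B$.

\paragraph*{Definition of the trees.}
The group $A$ splits as a graph of groups with vertex groups $P=\grp{a,z}$ and $Q=\grp{b,a'}$, joined by two edges. The first has group $\grp{b}$. The second has stable letter $t$, and identifies $a^{-1}\in P$ with $a'\in Q$. Attach a vertex with group $B$ to $Q$ by an edge with group $\grp{c}$. We let $T_\infty$ be the Bass--Serre tree of this splitting of $F_N$, with edges of length $1$, and we denote by $v_P,v_Q$ the vertices fixed by $P,Q$.

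Let $x=ta$ and $y=b^{-1}t$. Then $xy=t\delta t$ and $yx^{-1}=c$, and we get a second splitting
\begin{equation}\label{eq-splitting}
F_N=\grp{t,z}\ast_{t\delta t=xy}\grp{x,y}\ast_{yx^{-1}=c}B.
\end{equation}

In both splittings the vertex groups are free of rank at least $2$ (this is where we use $N\ge 4$). At each vertex, the incident edge groups are maximal cyclic and pairwise nonconjugate, as one sees by abelianizing the vertex group. Hence the two Bass--Serre trees are minimal, and in each of them a nontrivial element fixes at most one edge. In particular they are very small.

Let $\phi$ be the automorphism of $F_N$ given by
$$a\mapsto a,\qquad z\mapsto z,\qquad t\mapsto bta,\qquad w_i\mapsto bw_ib^{-1}.$$
It is the identity on $P$, and conjugation by $b$ on $Q'=\grp{Q,B}$. Give length $1/(2n)$ to the first edge of \eqref{eq-splitting} and length $1$ to the second, and precompose the action on the Bass--Serre tree with $\phi^n$. We call the resulting tree $T_n\in\overline{cv_N}$. Since $a=t^{-1}x$ and $b=ty^{-1}$, we have
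\begin{equation}\label{eq-Tn}
\|a\|_{T_n}=\|b\|_{T_n}=1/n,\qquad \|c\|_{T_n}=0.
\end{equation}

The following is an instance of the usual convergence under iterated Dehn twists, as in \cite{CL95}.

\begin{lemma}\label{convergence}
The trees $T_n$ converge to $T_\infty$ in $\overline{cv_N}$.
\end{lemma}

\begin{proof}
Let $S_0$ and $S_1$ be the trees obtained from $T_\infty$ and from the tree of \eqref{eq-splitting} by collapsing the orbit of the edge fixed by $c$. Let $S_2$ be the tree of $A\ast_{\grp{c}}B$. Give all their edges length $1$. Up to an inner automorphism, $\phi$ preserves $A$ and is the identity on $B$, so it preserves lengths in $S_2$. Thus
$$\|g\|_{T_n}=\tfrac{1}{2n}\|\phi^n(g)\|_{S_1}+\|g\|_{S_2},\qquad \|g\|_{T_\infty}=\|g\|_{S_0}+\|g\|_{S_2}.$$
Fix $p\in S_1$ and $g\in F_N$, and let $k=d_{S_0}(v_P,gv_P)$. By \eqref{eq-length}, it is enough to prove that $d(p,\phi^n(g)p)=2nk+O(1)$.

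Reading along $[v_P,gv_P]$, write $g=g_0\epsilon_1g_1\cdots\epsilon_kg_k$, where $g_i\in Q'$ and $\epsilon_i\in\{1,t^{-1}\}$ for $i$ odd, while $g_i\in P$ and $\epsilon_i\in\{1,t\}$ for $i$ even. Let $r_i=\epsilon_ig_i$. Then
$$\phi^n(g)=g_0h_1^nr_1\cdots h_k^nr_k,$$
where $h_i$ is $b$, $a^{-1}$, $b^{-1}$ or $a'^{-1}$ according to the four possibilities for $\epsilon_i$, in the order listed. The elements $h_i$ and $r_ih_{i+1}r_i^{-1}$ generate the stabilizers of two distinct edges of $S_0$, so they do not commute. Both have length $2$ in $S_1$, so by Lemma~\ref{short-overlap} their axes in $S_1$ have bounded intersection. Let $p_i=g_0h_1^nr_1\cdots h_i^nr_ip$. It follows that each segment $[p_{i-1},p_i]$ has length $2n+O(1)$, and that consecutive segments overlap along a length $O(1)$. Hence $d(p_0,p_k)=2nk+O(1)$.
\end{proof}

\subsection{The space $X(c)$ is not locally connected.}

Let $X(c)\subseteq\overline{CV_N}$ be the set of trees where $c$ is elliptic.

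\paragraph*{The second boundary curve is elliptic.}
The root $z$ makes $\Sigma$ a surface with a socket, in the sense of Sela \cite{Sel97}. We exploit it using the classical construction of a lamination from an action on a tree \cite{MS88}.

\begin{lemma}\label{socket}
Let $T\in\overline{cv_N}$. If $c$ is elliptic in $T$, then so is $z$.
\end{lemma}

\begin{proof}
Suppose that $z$ is hyperbolic, with axis $L$. Triangulate $\Sigma$ by Euclidean triangles, and let $D$ be the boundary line of the universal cover $\widetilde\Sigma$ with stabilizer $\grp{\delta}$. Choose a $G$-equivariant map $f$ from the $1$-skeleton of $\widetilde\Sigma$ to $T$ which is linear on edges, sends $D$ homeomorphically onto $L$, and sends the boundary line preserved by $c$ to a fixed point of $c$.

The boundary of each triangle is mapped onto a tripod, possibly degenerate. Call a point of the $1$-skeleton \emph{regular} if its image is not one of the countably many centers and endpoints of these tripods. If a regular point lies on the boundary of a triangle, then exactly one other point of this boundary has the same image, and we join the two by a straight segment. These segments fit together into disjoint leaves, which project to disjoint leaves in $\Sigma$.

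Pull back the length measure of $T$ to the edges. The pairs made of a triangle of $\Sigma$ and a regular point on its boundary then form a space of finite measure. Following a leaf across the triangle and entering the next one is a partially defined, injective, measure-preserving map of this space. Its image contains no pair whose point lies in $\partial\Sigma$. The set of such pairs on which all iterates are defined therefore has pairwise disjoint iterates, so it has measure zero. The boundary curve $c$ contains no regular point. So almost every leaf starting on the curve $\delta$ is a compact arc ending on the curve $\delta$.

Lift such an arc so that it starts at $\xi\in D$. It ends at a point $\xi'\neq\xi$ of some translate $gD$, and $f(\xi)=f(\xi')\in L\cap gL$. Since $f$ is injective on $D$, we have $g\notin\grp{\delta}$, so the arc is essential. Disjoint essential arcs in $\Sigma$ fall into at most $3|\chi(\Sigma)|=6$ isotopy classes, and the isotopy class of an oriented arc determines the double coset $\grp{\delta}g\grp{\delta}$. So there are at most $12$ elements $g_i\in G\setminus\grp{\delta}$ such that the $\grp{\delta}$-translates of the sets $L\cap g_iL$ cover almost all of $L$.

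As $G\cap\grp{z}=\grp{\delta}$, the element $g_izg_i^{-1}$ does not commute with $z$. By Lemma~\ref{short-overlap}, each $L\cap g_iL$ has length at most $2\|z\|_T$. This gives $25\|z\|_T=\|\delta\|_T\le 24\|z\|_T$, a contradiction.
\end{proof}

\paragraph*{Two twist parameters.}
For $T\in\overline{cv_N}$, let $p$ and $q$ be the projections of $o(T)$ to $\Char(b^{-1}a)$ and to $\Char(c)$. Let $m_1$ and $m_2$ be the midpoints of $[p,bp]$ and $[q,bq]$, and set
$$u(T)=d(m_1,t^{-1}m_2),\qquad v(T)=d(m_1,m_2).$$
These functions are continuous and homogeneous of degree $1$. If $c$ is elliptic, then so is $b^{-1}a=b^{-1}\delta b$ by Lemma~\ref{socket}, and we have
\begin{equation}\label{eq-pq}
ap=bp,\qquad a'q=bq.
\end{equation}
In $T_\infty$, Lemma~\ref{long-overlap} shows that $m_1$ is fixed by $a$ and $b$, and that $m_2$ is fixed by $a'$ and $b$. So $m_1=v_P$ and $m_2=v_Q$, and $u(T_\infty)=v(T_\infty)=1$.

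The key inequality below expresses the absence of one-sided leaves.

\begin{prop}\label{twist}
Let $T\in\overline{cv_N}$ be a tree where $c$ is elliptic, and assume that $\alpha=\|a\|_T$ and $\beta=\|b\|_T$ are positive. Then
$$\dist(u(T),\alpha\Z)+\dist(v(T),\beta\Z)\ge\min\{\alpha,\beta\}.$$
In particular, if $1/2<\alpha/\beta<2$, then $u(T)\notin\alpha\Z$ and $v(T)\notin\beta\Z$.
\end{prop}

\begin{proof}
Let $\ell=\min\{\alpha,\beta\}$. We apply Lemma~\ref{long-overlap} to the two equalities \eqref{eq-pq}. The first shows that the oriented axes of $a$ and $b$ have unit speed parametrizations $\gamma_a,\gamma_b$ with $\gamma_a(0)=\gamma_b(0)=m_1$ and
$$\gamma_a(s)=\gamma_b(s)\quad\text{for }|s|\le\ell/2.$$
The axis of $a'$ is the $t$-translate of the axis of $a$, with the opposite orientation. So the second shows that $m_2=t\gamma_a(\hat u)=\gamma_b(\hat v)$ for some $\hat u=\pm u(T)$ and $\hat v=\pm v(T)$, and that
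$$t\gamma_a(\hat u-s)=\gamma_b(\hat v+s)\quad\text{for }|s|\le\ell/2.$$
Suppose that $\hat u=i\alpha+u_0$ and $\hat v=j\beta+v_0$, with $i,j\in\Z$ and $|u_0|+|v_0|<\ell$. Then $g=b^{-j}ta^i$ satisfies $g\gamma_a(u_0-s)=\gamma_b(v_0+s)$ for $|s|\le\ell/2$. Both $s_0=(u_0+v_0)/2$ and $(u_0-v_0)/2$ have absolute value less than $\ell/2$. Taking $s=(u_0-v_0)/2+r$, we get
$$g\gamma_a(s_0-r)=\gamma_b(s_0+r)=\gamma_a(s_0+r)$$
whenever $|r|$ is small. So $g$ acts as a reflection on an arc, which is impossible.

If $1/2<\alpha/\beta<2$, then each of the two distances is at most $\max\{\alpha,\beta\}/2<\ell$, so neither can vanish.
\end{proof}

From now on we also view $T_n$ and $T_\infty$ as points of $\overline{CV_N}$. Choose $g\in F_N$ whose axis in $T_\infty$ contains the edge fixed by $c$. Let $\calu$ be an open neighborhood of $T_\infty$ in $\overline{CV_N}$ on which the oriented translation length $\theta$ of $c$ is defined, the functions $u,v$ are positive, and $2/3<u/v<3/2$. Notice that $\theta^{-1}(0)=X(c)\cap\calu$.

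\begin{prop}\label{clopen}
After passing to a subsequence of $(T_n)$, there are pairwise disjoint sets $K_n$, open and closed in $X(c)\cap\calu$, such that $T_n\in K_n$ and $T_\infty\notin K_n$.
\end{prop}

\begin{proof}
Let $i_n=\lfloor nu(T_n)\rfloor$ and $j_n=\lfloor nv(T_n)\rfloor$. By Lemma~\ref{convergence}, both $i_n/n$ and $j_n/n$ tend to $1$. For $n$ large, let $K_n$ be the set of trees $T\in X(c)\cap\calu$ such that
\begin{equation}\label{eq-box}
\frac{1}{i_n+1}\le\frac{\|a\|_T}{u(T)}\le\frac{1}{i_n},\qquad \frac{1}{j_n+1}\le\frac{\|b\|_T}{v(T)}\le\frac{1}{j_n}.
\end{equation}
This set is closed in $X(c)\cap\calu$. It contains $T_n$ by \eqref{eq-Tn}, and it does not contain $T_\infty$, where $a$ is elliptic. For $n$ large and $T\in K_n$, we have
$$\frac12<\frac23\cdot\frac{j_n}{i_n+1}<\frac{\|a\|_T}{\|b\|_T}<\frac32\cdot\frac{j_n+1}{i_n}<2.$$
By Proposition~\ref{twist}, the four inequalities \eqref{eq-box} are then strict. So $K_n$ is also open in $X(c)\cap\calu$, and the sets $K_n$ are disjoint along any subsequence where $i_n$ is strictly increasing.
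\end{proof}

\begin{rk}
Apart from Lemma~\ref{socket}, this argument only involves the group $G$. So it also shows that the projectivized space of very small $G$-trees in which $c$ and $\delta$ are elliptic is not locally connected. By Skora's theorem \cite{Sko96}, this is the space of projective measured laminations on $\Sigma$ with no one-sided closed leaf. See \cite{Gen17,EGPS,Kha21} for the role of this space in the dynamics of mapping class groups.
\end{rk}

\begin{proof}[Proof of Theorem 1]
Let $\calv\subseteq\calu$ be a neighborhood of $T_\infty$, which we may take open. We use the notation of Theorem~\ref{pacman}. Since $\widehat{CV_N}$ is locally path-connected, the union of the path components of $\pi^{-1}(\calv)$ that meet $\pi^{-1}(T_\infty)$ is open. By compactness and Lemma~\ref{convergence}, it contains $\pi^{-1}(T_n)$ for all large $n$.

For such $n$, choose a preimage of $T_n$ in $\calu^\pm$, and join it to $\pi^{-1}(T_\infty)$ by a path in $\pi^{-1}(\calv)$. This path stays in $\calu^\pm$ by connectedness. Projecting, we get two paths from $T_n$ to $T_\infty$ in $\calv$, one in $\{\theta\ge 0\}$ and the other in $\{\theta\le 0\}$. Let $\lambda_n$ be the loop that follows the first and returns along the second.

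Lemma~\ref{winding}, applied to the sets of Proposition~\ref{clopen}, gives homomorphisms $w_{K_m}:H_1(\calu;\Z)\to\Z$ such that $w_{K_m}(\lambda_n)$ is $1$ if $m=n$ and $0$ otherwise. So the loops $\lambda_n$ are linearly independent in $H_1(\calu;\Z)$.
\end{proof}

\section{Spaces of marked trees}\label{sec-marked}

Let $F$ be a finitely generated free group, possibly trivial. Throughout, $\Omega$ denotes a nonempty set on which $F$ acts freely with finitely many orbits.

\begin{de}
A \emph{marked tree} is a pair $(T,x)$, where $T$ is a very small $F$-tree and $x:\Omega\to T$ is equivariant. We denote by $\calm(F,\Omega)\subseteq\R^{\Omega\times\Omega}$ the space of pseudometrics $d(x(\omega),x(\omega'))$ induced by marked trees.
\end{de}

The pseudometric determines the convex hull of $x(\Omega)$ with its action. When we write $(T,x)\in\calm(F,\Omega)$, we take $T$ to be this hull. By \eqref{eq-length}, the length function of $T$ depends continuously on $(T,x)$.

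Every point of $T$ divides some segment $[x(\omega),x(\omega')]$ in some ratio. Using the same $\omega,\omega'$ and the same ratio in all marked trees gives a point that varies continuously with the marked points. We refer to this as \emph{propagating} the point. An orbit of points is propagated by propagating one representative.

\subsection{Gluing and unfolding}

In this paper, a \emph{free splitting} is a simplicial $F$-tree $S$ whose set $E$ of unoriented edges is nonempty and is acted on freely with finitely many orbits. We do not require $S$ to be minimal. The vertex stabilizers $F_v$ are free factors of $F$. For $g\neq 1$, the set $\Char_S(g)$ is a vertex or a line. It is the same for all nontrivial powers of $g$, and a subtree of $S$ preserved by $g$ must contain it.

Fix such a splitting, and an equivariant map $\nu$ from $\Omega$ to the vertex set $V(S)$. Let $\Omega_v$ be the disjoint union of $\nu^{-1}(v)$ and the set of edges incident on $v$, and let
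$$\calp(S,\nu)=\prod_v\calm(F_v,\Omega_v),$$
where $v$ runs over representatives of the orbits of vertices. A point of $\calp(S,\nu)$ gives an equivariant family of marked trees $(T_v,x_v)_{v\in V(S)}$. Identifying $x_v(e)$ with $x_w(e)$ for every edge $e=vw$ yields an $F$-tree, marked by $\omega\mapsto x_{\nu(\omega)}(\omega)$. One says that a tree glued in this way \emph{splits as a graph of actions} over $S$.

\begin{lemma}\label{gluing}
The glued tree is very small, and gluing defines a continuous map $\Gamma:\calp(S,\nu)\to\calm(F,\Omega)$.
\end{lemma}

\begin{proof}
The distance between two marked points is a fixed finite sum of distances between marked points of the trees $T_v$. This proves continuity.

Every nondegenerate arc has a nondegenerate subarc in some $T_v$. Two distinct vertex trees share at most one point, so the stabilizer of the arc lies in $F_v$, and is cyclic.

For a point $\xi$, the vertices $v$ with $\xi\in T_v$ span a subtree of $S$. If $g\neq 1$ fixes $\xi$, this subtree contains $\Char_S(g)$. So if $\Char_S(g)=\{v\}$, the fixed sets of $g$ and of its nontrivial powers lie in $T_v$, which is very small. If $\Char_S(g)$ is a line, then $\Fix(g^k)$ has at most one point, and being $g$-invariant it is equal to $\Fix(g)$.
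\end{proof}

Conversely, restricting the marking to the sets $\Omega_v$ gives a continuous map $\rho:\calm(F,\Omega\sqcup E)\to\calp(S,\nu)$.

\begin{prop}\label{unfolding}
There is a continuous map $H:\calm(F,\Omega\sqcup E)\times[0,\infty]\to\calm(F,\Omega)$ such that $H(\cdot,0)=\Gamma\circ\rho$, and $H(\cdot,\infty)$ forgets the points marked by $E$. Translation lengths in $H((T,x),\tau)$ are nonincreasing functions of $\tau$.
\end{prop}

\begin{proof}
Take a copy $T\times\{v\}$ of $T$ for each $v\in V(S)$. For each edge $e=vw$, glue $T\times\{v\}$ to $T\times\{w\}$ by the identity along the closed ball $B_e$ of radius $\tau$ centered at $x(e)$. Gluing two $\R$-trees along a nonempty closed subtree gives an $\R$-tree in which both are closed subtrees. So the result is an $\R$-tree $T^\tau$, on which $F$ acts diagonally. We mark it by $\omega\mapsto(x(\omega),\nu(\omega))$, and we let $H((T,x),\tau)$ be the induced pseudometric. The values at $0$ and $\infty$ are as claimed. For $\tau\le\tau'$ there is an equivariant $1$-Lipschitz map $T^\tau\to T^{\tau'}$, so translation lengths are nonincreasing.

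We check that $T^\tau$ is very small. The projection $\psi:T^\tau\to T$ is isometric on each copy of $T$. Every nondegenerate arc has a nondegenerate subarc in one copy, so its stabilizer is cyclic. For $q\in T$, let $S_q\subseteq S$ consist of all vertices, and of the edges $e$ with $q\in B_e$. The points of $T^\tau$ are the pairs $(q,C)$, where $C$ is a component of $S_q$. An element $g\neq 1$ fixes $(q,C)$ if and only if
$$gq=q\quad\text{and}\quad\Char_S(g)\subseteq C.$$
These conditions do not change when $g$ is replaced by a nontrivial power. They also show that $\psi$ maps $\Fix_{T^\tau}(g)$ injectively into $\Fix_T(g)$, so $\Fix_{T^\tau}(g)$ contains no tripod.

We finally check continuity. Let $e_1,\dots,e_n$ be the edges of $[\nu(\omega),\nu(\omega')]$, in order. The distance in $T^\tau$ between the points marked by $\omega$ and $\omega'$ is
$$\min\Big\{\sum_{i=0}^n d(q_i,q_{i+1})\ \Big|\ q_0=x(\omega),\ q_{n+1}=x(\omega'),\ q_i\in B_{e_i}\text{ for }1\le i\le n\Big\}.$$
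Replacing $q_i$ by the projection of $q_{i-1}$ to $B_{e_i}$ does not increase the sum, so the minimum is attained by successive projections. This projection is the point of $[q_{i-1},x(e_i)]$ at distance $\max\{0,d(q_{i-1},x(e_i))-\tau\}$ from $q_{i-1}$. By induction on $i$, it varies continuously with $(T,x)$ and $\tau\in[0,\infty]$.
\end{proof}

\begin{cor}\label{split-lc}
Let $(T,x)\in\calm(F,\Omega)$. Assume that $x$ extends equivariantly to $\Omega\sqcup E$ in such a way that for all $\omega,\omega'\in\Omega$, with $e_1,\dots,e_n$ as above, the points $x(e_1),\dots,x(e_n)$ lie in this order on $[x(\omega),x(\omega')]$. If each $\calm(F_v,\Omega_v)$ is $LC$ at the point given by $x|_{\Omega_v}$, then $\calm(F,\Omega)$ is $LC$ at $(T,x)$.
\end{cor}

\begin{proof}
Propagating the points $x(e)$ gives a continuous map $\eta:\calm(F,\Omega)\to\calm(F,\Omega\sqcup E)$. Then $H(\eta(\cdot),\tau)$ is a homotopy between the identity and $\Gamma\circ\rho\circ\eta$. By the distance formula, it is constant at $(T,x)$. So Lemma~\ref{criterion} applies, with $Y=\calp(S,\nu)$.
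\end{proof}

\subsection{Limits of marked trees}

In this subsection $F=F_N$, with $N\ge 2$.

\begin{lemma}\label{closed}
The space $\calm(F,\Omega)$ is closed in $\R^{\Omega\times\Omega}$.
\end{lemma}

\begin{proof}
A limit of marked trees $(T_n,x_n)$ satisfies the four-point condition. So it is induced by an equivariant map $x$ to an $F$-tree $T$, which we take to be the hull of $x(\Omega)$. Let $\omega_1,\dots,\omega_m$ represent the orbits in $\Omega$. Form a graph of actions $T'$ for the group $F\ast\grp{s_1}\ast\dots\ast\grp{s_m}$, by attaching to $T$ at $x(\omega_i)$ a line on which $s_i$ translates by $1$. This tree is irreducible. It is minimal, because an invariant subtree contains all the lines, hence also $x(\Omega)$. The trees $T'_n$ built in the same way are very small by Lemma~\ref{gluing}, and their length functions converge to that of $T'$. Since $\overline{cv_{N+m}}$ is closed, $T'$ is very small, and hence so is $T$.
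\end{proof}

\begin{lemma}\label{basepoint}
The point $o(T^{\min})$ and the marked points vary continuously with $(T,x)\in\calm(F,\Omega)$.
\end{lemma}

\begin{proof}
Let $(T_n,x_n)$ converge to $(T,x)$. Let $o=o(T^{\min})$ and $o_n=o(T_n^{\min})$, and let $p_n\in T_n$ be obtained by propagating $o$. For all $g\in F$, both $d(o_n,go_n)$ and $d(p_n,gp_n)$ tend to $d(o,go)$. We need to show that $D_n=d(o_n,p_n)$ tends to $0$.

Otherwise, we may assume that $1/D_n$ tends to some $\lambda\in[0,\infty)$. Rescale $T_n$ by $1/D_n$, mark it by the orbits of $o_n$ and $p_n$, and pass to a convergent subsequence. By Lemma~\ref{closed}, the limit is a very small tree. It has two points $o',p'$ at distance $1$, and the hull of the orbit of each of them is isomorphic, as a pointed $F$-tree, to $(\lambda T^{\min},o)$. Both hulls are then equal to the minimal subtree, which thus has an equivariant isometry sending $o'$ to $p'$. This is a contradiction, as its only equivariant isometry is the identity.
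\end{proof}

\section{The space $\overline{CV_3}$ is an AR.}

\subsection{General strategy}

Theorem 2 follows from the next two statements.

\begin{theo}\label{marked-lc}
If $F$ has rank at most $2$, then $\calm(F,\Omega)$ is locally contractible for every $\Omega$.
\end{theo}

\begin{prop}\label{reduction}
Let $N\ge 2$. If the spaces $\calm(F,\Omega)$ are locally contractible whenever $F$ has rank less than $N$, then $\overline{CV_N}$ is an AR.
\end{prop}

We will use the following approximation result. It is stated in \cite{BH} for trees with oriented arcs, and we forget the orientations.

\begin{prop}[{Bestvina--Horbez \cite[Proposition 3.7]{BH}, extending \cite{Hor16}}]\label{approx}
Every neighborhood of a nontrivial tree $T\in\overline{cv_N}$ contains a tree $U$ that splits as a graph of actions over a minimal one-edge free splitting of $F_N$, and admits an equivariant $1$-Lipschitz map $f:U\to T$.
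\end{prop}

\begin{proof}[Proof of Proposition~\ref{reduction}]
Let $\Omega=F_N$, and mark each $T\in\overline{cv_N}$ by $x(g)=g\,o(T)$. This defines a continuous section of the length function map $\ell:\calm(F_N,\Omega)\to\overline{cv_N}$. Since $\overline{CV_N}$ is compact, metrizable and finite-dimensional, and is a retract of $\overline{cv_N}\setminus\{0\}$, it is enough to show that the latter space is locally contractible and contractible.

Let $T\neq 0$. Let $\calu$ be a neighborhood of $T$ defined by requiring finitely many translation lengths to lie in given open intervals. Take $U\in\calu$ and $f$ as in Proposition~\ref{approx}, and let $S$ be the splitting. Thus $U$ is a union of subtrees $U_v$, glued at points $y_e$. (Any segments coming from the edges of $S$ are cut at their midpoints and included in the trees $U_v$.) Set $x(e)=f(y_e)\in T$, and choose any equivariant map $\nu$. Propagating the points $x(e)$ gives a continuous map $\eta:\overline{cv_N}\to\calm(F_N,\Omega\sqcup E)$. Then $\ell(H(\eta(\cdot),\tau))$ is a homotopy between the identity of $\overline{cv_N}$ and a map that factors through $\calp(S,\nu)$. The vertex groups of $S$ are proper free factors, so $\calp(S,\nu)$ is locally contractible.

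With the notation from the proof of Proposition~\ref{unfolding}, sending $\xi\in U_v$ to $(f(\xi),v)$ defines an equivariant $1$-Lipschitz map $U\to T^0$. Hence $\|g\|_T\le\|g\|_{T^\tau}\le\|g\|_U$ for all $g$ and $\tau$, and the track of $T$ stays in $\calu$. By Lemma~\ref{criterion}, the space $\overline{cv_N}$ is $LC$ at $T$.

For contractibility, which is well known \cite{Sko89,GL07b}, let $S$ be the barycentric subdivision of the Cayley tree for a basis $s_1,\dots,s_N$. Let $\nu(g)=g$, and let $x(e)=g\,o(T)$ for each edge $e$ incident on $g$. The corresponding homotopy avoids $0$. At $\tau=0$ it gives the length function of the rose with petals of lengths $d(o(T),s_io(T))$. This last map factors through the convex set $[0,\infty)^N\setminus\{0\}$.
\end{proof}

It remains to prove Theorem~\ref{marked-lc}. We first move the marked points onto characteristic sets, which settles the ranks $0$ and $1$. In rank $2$, we then record their positions by real coordinates that are defined up to sign, and we study where the signs are ambiguous.

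\subsection{Moving the marked points onto characteristic sets}

If $F$ is trivial, then $\Omega$ is finite, and $\calm(F,\Omega)$ is the set of pseudometrics that satisfy the four-point condition. This is a finite union of polyhedral cones, so it is locally contractible. We now assume that $F$ is nontrivial.

A \emph{pattern} $\mathbf{c}$ consists of elements $c_1,\dots,c_k$ that generate pairwise nonconjugate maximal cyclic subgroups of $F$, together with a set $I=I_1\sqcup\dots\sqcup I_k$ of representatives of the orbits in $\Omega$. We let
$$\caln(\mathbf{c})=\{(T,x)\in\calm(F,\Omega)\mid x(I_j)\subseteq\Char_T(c_j)\text{ for all }j\}.$$
By \eqref{eq-length}, this is a closed subset of $\calm(F,\Omega)$.

\begin{lemma}\label{to-char}
Let $\ell_0$ be a length function on $F$. Assume that for all $\Omega$ and all patterns $\mathbf{c}$, the space $\caln(\mathbf{c})$ is $LC$ at each point with length function $\ell_0$. Then the same holds for all the spaces $\calm(F,\Omega)$.
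\end{lemma}

\begin{proof}
Let $(T,x)\in\calm(F,\Omega)$ have length function $\ell_0$. Let $Z$ be the closure in $T$ of the union of the characteristic sets of the nontrivial elements. It is a subtree: either $F$ has a global fixed point, or the union of the axes is a subtree that meets every characteristic set.

Assume first that $x(\Omega)\subseteq Z$, and let $\epsilon>0$. Each marked point is within $\epsilon$ of the characteristic set of a nontrivial element. After taking roots and inverses of these elements, and choosing the orbit representatives suitably, we get a pattern $\mathbf{c}$ such that $d(x(\omega),\Char_T(c_j))<\epsilon$ for all $\omega\in I_j$. In every marked tree, move the point marked by $\omega\in I_j$ at constant speed to its projection to $\Char(c_j)$, and extend this motion equivariantly. This is a homotopy from the identity to a map into $\caln(\mathbf{c})$. It preserves length functions, and it changes the pseudometric of $(T,x)$ by less than $2\epsilon$. So Lemma~\ref{criterion} applies.

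Assume now that $Z\neq T$, and let $E$ be the set of components of $T\setminus Z$. If $g\neq 1$ preserved a component containing a point $p$, this component would contain $[p,gp]$, which meets $\Char(g)$. So $F$ acts freely on $E$. There are finitely many orbits, because every component contains a marked point. Let $S$ be the star with edge set $E$ and center $v_0$. Let $\nu(\omega)$ be $v_0$ if $x(\omega)\in Z$, and otherwise the leaf given by the component of $x(\omega)$. Let $x(e)\in Z$ be the point where the component $e$ is attached. The leaves have trivial stabilizer, and $x(\Omega_{v_0})\subseteq Z$. So Corollary~\ref{split-lc} applies, by the case of the trivial group and the previous paragraph.
\end{proof}

\begin{cor}\label{rank-one}
Theorem~\ref{marked-lc} holds when $F$ has rank at most $1$. In particular, $\overline{CV_2}$ is an AR.
\end{cor}

\begin{proof}
Let $F=\grp{c_1}$, and let $m=|I|$. The set $\Char(c_1)$ embeds isometrically in $\R$, with the first marked point at $0$, and this embedding is unique up to sign. The signed translation length of $c_1$ and the coordinates of the other $m-1$ points identify $\caln(\mathbf{c})$ with $\R^m/\pm$, which is locally contractible. We conclude by Lemma~\ref{to-char} and Proposition~\ref{reduction}.
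\end{proof}

\subsection{Coordinates in rank two}

Let $F=F_2$, and fix a pattern $\mathbf{c}$. The coordinates below are an unoriented version of the signed distances used in \cite[Section 3.4]{BH}.

Let $R\in\overline{cv_2}$. The set $\Char_R(c_j)$ is a line or a compact segment, possibly a point \cite[Section 1.1]{BH}. Let $\pr_j$ be the projection to it, and let $o=o(R)$. An isometric embedding $\iota_j:\Char_R(c_j)\to\R$ that sends $\pr_j(o)$ to $0$ gives a vector
$$\sigma_j=\big(\iota_j(\pr_j(go))\big)_{g\in F}\in\R^F,$$
which we call a \emph{$j$-chart} of $R$. It determines $\iota_j$, because $R$ is the hull of the orbit of $o$. A $j$-chart is unique up to sign, and it vanishes if and only if $\Char_R(c_j)$ is a point.

A vector $(\xi_i)$ is determined up to sign, and continuously so, by the numbers $|\xi_i|$ and $|\xi_i-\xi_{i'}|$. Hence the class of $\sigma_j$ in $\R^F/\pm$ depends continuously on $R$. Let
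$$Y=\big\{(R,(\sigma_j,s_j)_{j\le k})\ \big|\ R\in\overline{cv_2},\ \sigma_j\text{ is a $j$-chart of }R,\ s_j\in\R^{I_j}\big\}.$$
The group $\{\pm1\}^k$ acts on $Y$, with the $j$-th factor changing the sign of $(\sigma_j,s_j)$.

\begin{lemma}\label{coordinates}
There is a homeomorphism $\Lambda:\caln(\mathbf{c})\to Y/\{\pm1\}^k$ whose first coordinate is $R=T^{\min}$.
\end{lemma}

\begin{proof}
Let $(T,x)\in\caln(\mathbf{c})$ and $R=T^{\min}$. The subtree $\Char_T(c_j)$ contains no tripod. So it has an isometric embedding in $\R$ sending $\pr_j(o)$ to $0$, unique up to sign. Its restriction to $\Char_R(c_j)$ gives $\sigma_j$, and its values on $x(I_j)$ give $s_j$. This defines $\Lambda$. By Lemma~\ref{basepoint}, the points $\pr_j(go)$ and the marked points vary continuously, so $\Lambda$ is continuous.

Conversely, start from a point of $Y$. If $c_j$ is hyperbolic in $R$, then $\iota_j$ identifies its axis with $\R$. If $c_j$ is elliptic, glue to $R$ along $\iota_j$ a copy of $\R$ fixed pointwise by $c_j$, and do this equivariantly, with one copy for each coset of $\grp{c_j}$. In both cases, use $s_j$ to mark points on this line. The groups $\grp{c_j}$ are maximal cyclic and pairwise nonconjugate. So the fixed set of a nontrivial element is either unchanged or one of the new lines, and the tree is very small. This defines $\Theta:Y/\{\pm1\}^k\to\caln(\mathbf{c})$, with $\Lambda\circ\Theta=\mathrm{id}$.

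To see that $\Theta\circ\Lambda=\mathrm{id}$, notice that $T$ is the union of $R$ and the sets $g\Char_T(c_j)$, as this union is a subtree containing $x(\Omega)$. The sets given by distinct pairs $(j,g\grp{c_j})$ are disjoint outside $R$. Indeed, a common point outside $R$ would be fixed by two noncommuting elements. The group they generate would also fix a point of $R$ by Serre's lemma, hence a nondegenerate arc. So $T$ is obtained from $R$ by prolonging the segments $g\Char_R(c_j)$ by disjoint arcs, as in the definition of $\Theta$.

Finally, let $y_n$ converge to $y$ in $Y/\{\pm1\}^k$. For $\omega\in I_j$, we have $d(o,x(\omega))\le d(o,c_jo)+|s_j(\omega)|$. So the sequence $\Theta(y_n)$ is bounded in each coordinate. By Lemma~\ref{closed}, its accumulation points lie in $\caln(\mathbf{c})$, and $\Lambda$ sends them to $y$. So $\Theta(y_n)$ converges to $\Theta(y)$.
\end{proof}

\subsection{Proof of Theorem~\ref{marked-lc}}

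Identify $F_2$ with the fundamental group of a once-punctured torus. Let $\call\subseteq\overline{cv_2}$ be the set of trees dual to nonzero, compactly supported measured laminations. Such a lamination is either filling, or a weighted nonperipheral simple closed curve. These curves represent exactly the primitive conjugacy classes, and any two distinct ones fill the surface. We need the following part of the description of $\overline{CV_2}$.

\begin{theo}[Culler--Vogtmann \cite{CV91}]\label{rank-two}
The image of $\call$ in $\overline{CV_2}$ is a circle. Every nontrivial tree in $\overline{cv_2}\setminus\call$ is simplicial, and has an edge with trivial stabilizer.
\end{theo}

The next lemma should be contrasted with Proposition~\ref{clopen}.

\begin{lemma}\label{walls}
Let $R_0\in\call$. Let $c\in F_2$ generate a maximal cyclic subgroup, and assume that it fixes exactly one point of $R_0$. Then the set of nontrivial trees of $\overline{cv_2}$ where $c$ is elliptic is either $\call$ or the ray $(0,\infty)R_0$. In each of these trees, $c$ fixes exactly one point.
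\end{lemma}

\begin{proof}
If $c$ were primitive, then $R_0$ would be dual to the simple curve $c$, and $c$ would fix an edge. So $c$ is not primitive, and therefore lies in no proper free factor. By Theorem~\ref{rank-two}, all nontrivial trees where $c$ is elliptic belong to $\call$. If $c$ is peripheral, it fixes exactly one point in every tree of $\call$. Otherwise, $R_0$ is dual to a simple closed curve disjoint from $c$, and $c$ has positive intersection with every lamination that is not supported on this curve.
\end{proof}

\begin{lemma}\label{contraction}
Let $R_0\in\call$. There is a contraction $(h_\tau)_{\tau\in[0,1]}$ of $\overline{cv_2}\setminus\{0\}$ to $R_0$ which fixes $R_0$, preserves the ray $(0,\infty)R_0$, and maps a neighborhood of $R_0$ in $\call$ into $\call$ at all times.
\end{lemma}

\begin{proof}
Let $C$ be a closed arc in the circle of Theorem~\ref{rank-two}, with $[R_0]$ in its interior. Define a map from $(\overline{CV_2}\times\{0,1\})\cup(C\times[0,1])$ to $\overline{CV_2}$ as the identity at time $0$, the constant $[R_0]$ at time $1$, and a contraction of $C$ within itself fixing $[R_0]$. Since $\overline{CV_2}$ is an AR by Corollary~\ref{rank-one}, this map extends to $\overline{CV_2}\times[0,1]$. Now write $\overline{cv_2}\setminus\{0\}\cong\overline{CV_2}\times(0,\infty)$, and contract the second factor linearly to the coordinate of $R_0$.
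\end{proof}

\begin{proof}[Proof of Theorem~\ref{marked-lc}]
By Corollary~\ref{rank-one}, we may assume that $F=F_2$. Let $(T,x)\in\calm(F_2,\Omega)$ and $R_0=T^{\min}$. There are three cases.

\medskip
\noindent\textbf{Case 1:} \textit{The tree $R_0$ is nontrivial and does not belong to $\call$.}
\medskip

By Theorem~\ref{rank-two}, the tree $R_0$ is simplicial, hence closed in $T$, and it has an edge with trivial stabilizer. Choose a point $y$ in the interior of this edge which is not the projection of a marked point to $R_0$. Then $y$ has trivial stabilizer and valence $2$ in $T$. Let $S$ be the tree whose vertices are the components of $T\setminus F_2y$, and whose edges are the points of $F_2y$. It is a minimal free splitting, so its vertex groups have rank at most $1$. Let $\nu(\omega)$ be the component of $x(\omega)$, and let $x(e)=e$. Corollaries~\ref{split-lc} and~\ref{rank-one} show that $\calm(F_2,\Omega)$ is $LC$ at $(T,x)$.

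\medskip

In the two remaining cases, by Lemma~\ref{to-char}, it is enough to show that every space $\caln(\mathbf{c})$ is $LC$ at the points lying over $R_0$. By Lemma~\ref{coordinates}, the fiber over $R_0$ is a product of spaces $\R^{I_j}$ and $\R^{I_j}/\pm$, so it is locally contractible. In view of Lemma~\ref{criterion}, we only need to deform a neighborhood of this fiber into the fiber, keeping the fiber pointwise fixed.

\medskip
\noindent\textbf{Case 2:} \textit{The tree $R_0$ is trivial.}
\medskip

The maps $(R,(\sigma_j,s_j)_j)\mapsto(\lambda R,(\lambda\sigma_j,s_j)_j)$, for $\lambda\in[0,1]$, commute with the action of $\{\pm1\}^k$ on $Y$. They induce the required deformation.

\medskip
\noindent\textbf{Case 3:} \textit{The tree $R_0$ belongs to $\call$.}
\medskip

Let $J$ be the set of indices $j$ such that $\Char_{R_0}(c_j)$ is a point. We first choose $j$-charts $\sigma_j(R)$ that depend continuously on $R$, for $R$ in an open neighborhood $\calw$ of $R_0$ in $\overline{cv_2}\setminus\{0\}$. If $j\notin J$, some coordinate of the chart is nonzero near $R_0$, and we require it to be positive. If $j\in J$, we require the coordinate indexed by $c_j$, which is $\pm\|c_j\|_R$, to be nonnegative. This choice is continuous where $c_j$ is hyperbolic. It is also continuous where $c_j$ is elliptic, because the chart vanishes there by Lemma~\ref{walls}.

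The formula $(R,s)\mapsto\Lambda^{-1}(R,(\sigma_j(R),s_j)_j)$ defines a proper continuous surjection from $\calw\times\R^I$ to the part of $\caln(\mathbf{c})$ lying over $\calw$. So this part is the quotient of $\calw\times\R^I$ by the equivalence relation generated by the following move: change the sign of $s_j$, where $j\in J$ and $\|c_j\|_R=0$.

Let $(h_\tau)$ be given by Lemma~\ref{contraction}. In view of Lemma~\ref{walls}, there is an open neighborhood $\calw'$ of $R_0$ such that for all $R\in\calw'$ and all $\tau$, the tree $h_\tau(R)$ lies in $\calw$, and
$$j\in J\ \text{ and }\ \|c_j\|_R=0\quad\Longrightarrow\quad\|c_j\|_{h_\tau(R)}=0.$$
Therefore the homotopy $(R,s)\mapsto(h_\tau(R),s)$ passes to the quotient. It deforms the part of $\caln(\mathbf{c})$ lying over $\calw'$ into the fiber over $R_0$, and it fixes this fiber pointwise. This completes the proof of Theorem~\ref{marked-lc}, and hence of Theorem 2.
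\end{proof}

\appendix

\section{A winding number lemma}

In degree $1$, the following elementary fact takes the place of the \v{C}ech homology argument of \cite[Appendix A]{BH}.

\begin{lemma}\label{winding}
Let $\calu$ be a metrizable space, let $\theta:\calu\to\R$ be continuous, and let $K$ be open and closed in $\theta^{-1}(0)$. There is a homomorphism $w_K:H_1(\calu;\Z)\to\Z$ with the following property. If a loop $\lambda$ consists of a path from $p$ to $q$ in $\{\theta\ge 0\}$, followed by a path from $q$ to $p$ in $\{\theta\le 0\}$, then $w_K(\lambda)=\mathbf{1}_K(p)-\mathbf{1}_K(q)$.
\end{lemma}

\begin{proof}
The sets $K$ and $\theta^{-1}(0)\setminus K$ are closed in $\calu$. Choose a continuous function $\psi:\calu\to\R$ equal to $1$ on the first and to $-1$ on the second. Then $\psi+i\theta$ maps $\calu$ to $\mathbb{C}\setminus\{0\}$, and we let $w_K$ be the induced map on $H_1$. The two paths are sent to the closed upper and lower half-planes. Along each of them, the argument changes by $\pi(\mathbf{1}_K(p)-\mathbf{1}_K(q))$.
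\end{proof}

\section{A criterion for local contractibility}

The following standard observation also underlies the induction in \cite[Section 3.1]{BH}.

\begin{lemma}\label{criterion}
Let $X$ be a topological space and $p\in X$. Assume that for every open neighborhood $\calu$ of $p$, there are a neighborhood $\calw$ of $p$, continuous maps $r:\calw\to Y$ and $s:Y\to X$, and a homotopy $H:\calw\times[0,1]\to X$ from the inclusion to $s\circ r$, such that $H(\{p\}\times[0,1])\subseteq\calu$ and $Y$ is $LC$ at $r(p)$. Then $X$ is $LC$ at $p$.
\end{lemma}

\begin{proof}
The set $s^{-1}(\calu)$ is a neighborhood of $r(p)$, so some smaller neighborhood $\mathcal{O}$ of $r(p)$ contracts within it. By compactness of $[0,1]$, there is a neighborhood $\calv$ of $p$ with $H(\calv\times[0,1])\subseteq\calu$ and $r(\calv)\subseteq\mathcal{O}$. Following $H$ by the $s$-image of the contraction of $\mathcal{O}$ contracts $\calv$ within $\calu$.
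\end{proof}

\end{document}
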